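# Exact bounds connecting the scaling of velocity and of dissipation in shell models

Claude

*Autonomous unpublished manuscript*

**Abstract:**
In 1994 Kadanoff, Lohse, Wang and Benzi proposed a formula that gives the exponents $\mu_q$ of the time-averaged dissipation in the GOY shell model in terms of the velocity exponents $\zeta_p$. They suggested that it is universal. We determine exactly when it holds, for all stationary states whose energy moments stay bounded and whose mean dissipation stays positive as the viscosity vanishes. The formula is a lower bound on $\mu_q$ for every $q>0$. Its error is bounded on both sides in terms of one equal-time quantity, the gap between the exponents of a signed and an absolute structure function. So it is exact if and only if that gap vanishes. When $\zeta_3=1$ and $\zeta'_3$ exists, it always gives the right information dimension of the dissipation. Examples show that the bounds cannot be improved for $p\ge3$, and that the velocity exponents alone do not determine the dissipation exponents. The bounds use no closure, similarity hypothesis or independence assumption.

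# 1 Introduction

Two rules have been proposed for passing from the velocity statistics of a cascade to the statistics of its dissipation. Let $D_\tau$ be the energy dissipated in a time window of length $\tau$, and write $\langle (D_\tau/\tau)^q\rangle\sim\tau^{\mu_q}$. Kolmogorov's refined similarity hypothesis [1], combined with Taylor's frozen flow, gives

$$\mu_q=\zeta_{3q}-q. \tag{1}$$

Kadanoff, Lohse, Wang and Benzi [2] (KLWB below) pointed out that the GOY model [3] has no sweeping. They identified the dissipation in a window with the flux through the shell whose fluctuating turnover time equals $\tau$. A saddle point estimate then gives $\mu_q=\min_\alpha[q(3\alpha-1)-f(\alpha)]/(1-\alpha)$, where $\zeta_p=\min_\alpha[p\alpha-f(\alpha)]$. (Their eq. (54) has $-1$ in place of $-q$, evidently a misprint.) Eliminating $f$ gives $\zeta_{3q+\mu_q}=q+\mu_q$. Their prediction is therefore

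$$\mu_q^{\rm MF}=\zeta_p-q,\qquad\text{where } p \text{ solves } p-\zeta_p=2q. \tag{2}$$

Borgas [4] had used the same change of variables for the dissipation along particle paths. The simulations of KLWB favoured (2), but were also in tolerable agreement with (1).

Later studies of dissipation in shell models have relied on simulation and phenomenology [5], or on the hypothesis of a hidden scaling symmetry [6]. That hypothesis now yields anomalous exponents perturbatively in a stochastic model [7]. Blowup of the inviscid GOY model has recently been proved [8], but this does not address stationary statistics.

The closest rigorous work concerns the Euler equations. Eyink [9] related the scaling of the local flux to that of the velocity. Isett [10] showed that Hölder regularity $h$ of the velocity gives regularity $2h/(1-h)$ of the energy in time. De Rosa, Drivas, Inversi and Isett [11] showed that $h$ derivatives of the velocity in $L^p$, $p\ge3$, give $2h/(1-h)-1$ derivatives of the dissipation in $L^{p/3}$, in the Besov sense. These estimates go in one direction only. With $h=\zeta_p/p$, formula (2) asserts the same index at the higher moment $q=p(1-h)/2$, and asserts that it is exact. We know of no earlier proof of either half of (2).

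Our aims are to

1. Prove that $\mu_q\ge\mu_q^{\rm MF}$ for all $q>0$, whatever the model parameters and the form of the small-scale damping.
2. Bound $\mu_q-\mu_q^{\rm MF}$ from both sides, and so obtain a necessary and sufficient equal-time condition for (2).
3. Show that (1) is false for intermittent shell models.
4. Decide whether (2) is universal.

Section 2 defines the models. Section 3 introduces the velocity variable and proves the one dynamical estimate we need. Section 4 states and proves the main theorem and draws its consequences. Section 5 gives the examples.

# 2 The model and its energy balance

Let $k_n=\lambda^n$ with $\lambda>1$. The GOY equations for the complex velocities $U_1,\dots,U_N$ are

$$\dot U_n=i\left[k_nU^*_{n+1}U^*_{n+2}-\delta k_{n-1}U^*_{n-1}U^*_{n+1}-(1-\delta)k_{n-2}U^*_{n-1}U^*_{n-2}\right]-d_nU_n+f_n, \tag{3}$$

with $U_n=0$ outside $1\le n\le N$. Ordinary viscosity is $d_n=\nu k_n^2$. Put $T_n=-k_n\Im(U_nU_{n+1}U_{n+2})$ and $J_n=T_n+(1-\delta)T_{n-1}$. Then

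$$\tfrac12\tfrac{d}{dt}|U_n|^2=J_{n-1}-J_n+I_n-Q_n,\qquad J_0=J_N=0. \tag{4}$$

Here $I_n=\Re(f_nU_n^*)$ is the input and $Q_n=d_n|U_n|^2$ is the loss. The dissipation is $\varepsilon=\sum_nQ_n$.

We shall use only (4). By a *cascade* we mean a family of jointly stationary processes $|U_n|$, $J_n$, $I_n$ and $Q_n\ge0$ that obey (4), with $|U_n|^2$ absolutely continuous. The family is indexed by a parameter $\nu\to0$, and $N=N(\nu)$ is finite. The expectation at fixed $\nu$ is $\langle\cdot\rangle_\nu$, and we write

$$\langle X\rangle=\limsup_{\nu\to0}\langle X\rangle_\nu,\qquad \langle X;A\rangle=\langle X1_A\rangle,\qquad P(A)=\langle1_A\rangle .$$

This bracket is monotone and subadditive, and it obeys Hölder's inequality. Stationarity is always applied before the limit is taken. We require three properties.

**(A) Locality.** There are constants $C_0$ and $R$, independent of $\nu$, such that

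$$|J_n|\le C_0k_n\sum_{|m-n|\le R}|U_m|^3,\qquad |I_n|\le C_0|U_n|,\qquad I_n=0\ \text{ for } n>R .$$

**(B) An inertial range exists.** For every $r>0$ and every fixed $n$, we have $\langle\|U\|^r\rangle<\infty$ and $\langle Q_n^r\rangle=0$. Here $\|U\|^2=\sum|U_n|^2$.

**(C) Dissipation persists.** $\langle\varepsilon\rangle>0$.

Property (A) holds for the GOY model and the Sabra model [12], at all parameter values, with any bounded force on the first few shells. For viscosity or hyperviscosity, the second part of (B) follows from the first. The energy bound in (B), together with (C), describes the regime of developed turbulence. Both are implicit in [2], and we assume them.

# 3 The velocity in the inertial range

## 3.1 Velocity differences and fluxes

A single $|U_n|$ is a poor clock, because it can vanish while its neighbours are active. We use instead the analogue of a velocity difference across the distance $1/k_n$. (Amplitudes that sum over shells are also used in [6].) For $n\ge0$ let

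$$v_n^2=k_n^{-2}+\sum_mw_{nm}|U_m|^2,\qquad w_{nm}=\min(1,k_m/k_n)^2,\qquad \Omega_n=k_nv_n. \tag{5}$$

The turnover frequency $\Omega_n$ satisfies $\Omega_n^2=1+\sum_m\min(k_m,k_n)^2|U_m|^2$. Hence

$$1\le\Omega_n\le\Omega_{n+1}\le\lambda\Omega_n,\qquad k_n^{-1}\le v_n\le\Omega_0=(1+\|U\|^2)^{1/2}. \tag{6}$$

Multiplying (4) by the weights and summing by parts gives

$$\tfrac12\tfrac{d}{dt}v_n^2=\Pi_n-\varepsilon_n, \tag{7}$$

$$\Pi_n=(\lambda^2-1)\sum_{m<n}\frac{k_m^2}{k_n^2}J_m+\sum_mw_{nm}I_m,\qquad \varepsilon_n=\sum_mw_{nm}Q_m .$$

Thus $\Pi_n$ is a local average of the flux, plus a forcing term of order $k_n^{-2}$.

If $m<n$ and $|j-m|\le R$, then $k_m\le\lambda^R\min(k_j,k_n)$. So (A) gives

$$k_n^2|\Pi_n|\le C\sum_j[\min(k_j,k_n)|U_j|]^3+C\Omega_n\le K\Omega_n^3,$$

with a constant $K\ge1$ depending only on $C_0$, $R$ and $\lambda$. That is,

$$|\Pi_n|\le Kk_nv_n^3. \tag{8}$$

Next, $\varepsilon=\varepsilon_0\ge\varepsilon_1\ge\dots\ge0$ and $\varepsilon-\varepsilon_n\le\sum_{m<n}Q_m$. By (B), all moments of $\varepsilon-\varepsilon_n$ vanish as $\nu\to0$ at fixed $n$.

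Let $\phi\ge0$ be piecewise continuous and polynomially bounded on $[k_n^{-1},\infty)$. By (7), $\phi(v_n)(\Pi_n-\varepsilon_n)$ is the time derivative of the integrable stationary process $\int_{1/k_n}^{v_n}s\phi(s)\,ds$. Its mean is therefore zero. Letting $\nu\to0$ we obtain

$$\langle\varepsilon\,\phi(v_n)\rangle=\langle\Pi_n\phi(v_n)\rangle. \tag{9}$$

## 3.2 Absolute and signed structure functions

For $p>0$ define the equal-time averages

$$S_n(p)=\langle v_n^p\rangle,\qquad F_n(p)=k_n^{-1}\langle\Pi_nv_n^{p-3}\rangle=k_n^{-1}\langle\varepsilon v_n^{p-3}\rangle. \tag{10}$$

The flux keeps its sign in $F_n$, so $F_n/S_n$ is a generalized skewness. Also put

$$D_n(t,t')=\int_t^{t'}\varepsilon_n\,ds,\qquad D_\tau=D_0(0,\tau).$$

The three families of exponents are

$$\zeta_p=\liminf_{n\to\infty}\frac{\ln S_n(p)}{-\ln k_n},\qquad \zeta_p^*=\liminf_{n\to\infty}\frac{\ln F_n(p)}{-\ln k_n},\qquad q+\mu_q=\liminf_{\tau\to0}\frac{\ln\langle D_\tau^q\rangle}{\ln\tau}. \tag{11}$$

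No exact power law is assumed.

These $\zeta_p$ are the usual velocity exponents. Indeed,

$$|U_n|\le v_n\le k_n^{-1}+\sum_m\min(1,k_m/k_n)|U_m|.$$

Suppose that $\langle|U_n|^p\rangle_\nu\le Ck_n^{-z}$ for all $n$ and $\nu$, with $z>0$, and that $\langle|U_n|^p\rangle\ge ck_n^{-z}$ for large $n$. Apply Minkowski's inequality (subadditivity if $p<1$) and sum the geometric series. This gives

$$\zeta_p=\min(p,z). \tag{12}$$

We collect some elementary properties.

- By (6), (8) and (C), we have $0\le\zeta_p\le p$, $\zeta_p\le\zeta^*_p$ and $\zeta_3^*=1$. In particular $\zeta_3\le1$.
- Summing (4) gives $D_\tau\le\frac12\|U(0)\|^2+C\int_0^\tau\|U\|\,dt$. So all moments of $D_\tau$ are bounded for $\tau\le1$, and $q+\mu_q\ge0$.
- We have $\mu_1=0$. Jensen's inequality gives $\mu_q\le0$ for $q\ge1$.
- By Hölder's inequality, the three functions in (11) are concave. Each is nonnegative and finite at an interior point, and hence is finite and continuous on $(0,\infty)$.
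- The function $p-\zeta_p$ is convex and nonnegative, tends to zero as $p\to0$, and is at least $2$ at $p=3$. So for each $q>0$ the equation $p-\zeta_p=2q$ has exactly one solution. If $q<1$, that solution has $p<3$.

## 3.3 Turnover times

The dynamics enters through the following estimate, which holds on every trajectory.

**Lemma.** *Let $\omega>0$ and $\tau=1/(2K\omega)$. If $\Omega_n(t)\le\omega$, then*

$$\Omega_n\le2\omega\ \text{ on }[t,t+\tau],\qquad D_n(t,t+\tau)\le5(\omega/k_n)^2. \tag{13}$$

*Proof.* Since $\varepsilon_n\ge0$, equations (7) and (8) give $\dot\Omega_n\le K\Omega_n^2$. So $1/\Omega_n\ge1/\omega-K\tau=1/(2\omega)$ on the interval. Put $a=\omega/k_n$ and integrate (7). Then $D_n\le\frac12a^2+\tau Kk_n(2a)^3=\frac92a^2$. ∎

The inequality for $\Omega_n$ is closed. The higher shells may be arbitrarily fast and may send energy back, but their energy is already counted in $v_n$.

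# 4 The dissipation

## 4.1 Its connection with the velocity exponents

**Theorem.** *Consider any cascade satisfying (A)–(C). Fix $q>0$, let $p$ solve $p-\zeta_p=2q$, and put*

$$\Delta=\mu_q-\mu_q^{\rm MF},\qquad g=\zeta_p^*-\zeta_p\ge0 .$$

*Then $\Delta\ge0$, and*

$$g\le\Delta\le\tfrac12\max(p,3)\,g\qquad\text{if } q\ge1, \tag{14}$$

$$\frac{2q\Delta}{p+\Delta}\le g\le\frac\Delta q\qquad\text{if } 0<q<1. \tag{15}$$

*In particular, formula (2) holds at order $q$ if and only if $\zeta_p^*=\zeta_p$.*

Thus the dissipation is never more intermittent at high orders than KLWB predicted. Their formula is exact precisely when the signed structure function decays with the same exponent as the absolute one.

We first set up notation for the proof. Write $\zeta=\zeta_p$, so that $\langle D_\tau^q\rangle$ has the exponent $\zeta+\Delta$. Given a frequency $\omega\ge1$ and a shell $n$, define

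$$\tau=\frac1{2K\omega},\qquad a_n=\frac\omega{k_n},\qquad A_n(t)=\{\omega/\lambda<\Omega_n(t)\le\omega\}.$$

On $A_n$ the velocity $v_n$ is within a factor $\lambda$ of $a_n$. Since $p=\zeta+2q$, we can define

$$x_n=k_n^\zeta a_n^p=\omega^\zeta a_n^{2q}=\omega^pk_n^{-2q}. \tag{16}$$

We write $X\lesssim Y$ if, for every $\eta>0$, $X\le C_\eta(\omega k_n)^\eta Y$ with $C_\eta$ independent of $\omega$ and $n$. Chebyshev's inequality applied to (10) gives

$$P(\Omega_n>\omega/2\lambda)\le Ca_n^{-p}S_n(p)\lesssim1/x_n, \tag{17}$$

$$\langle\varepsilon;A_n\rangle\le Ca_n^{3-p}k_nF_n(p)\lesssim\omega a_n^2k_n^{-g}/x_n. \tag{18}$$

If $p\le3$, then (18) also holds with $\{\Omega_n\le2\omega\}$ in place of $A_n$. From (8) and (9),

$$\langle\varepsilon;\Omega_n\le\omega\rangle\le K\omega a_n^2. \tag{19}$$

Finally, a change of variables gives, for every $q>0$,

$$D_n(0,\tau)^q=q\int_0^\tau\varepsilon_n(t)\,D_n(t,\tau)^{q-1}\,dt, \tag{20}$$

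where the integrand is read as zero when $\varepsilon_n(t)=0$.

## 4.2 From the flux to the dissipation

Here we prove $\Delta\ge\min(1,q)\,g$.

Fix $\theta\in(0,1)$, and fix $L>1$ with $2q(L-1)\ge\zeta+g$. For large $\omega$, let $m$ be the last index with $k_m\le\omega^{1-\theta}$, and let $M$ be the first index with $k_M\ge\omega^L$. Then $M=O(\ln\omega)$ and $a_M^{2q}\le\omega^{-\zeta-g}$. Since $M$ does not depend on $\nu$,

$$\langle D_\tau^q\rangle=\langle D_M(0,\tau)^q\rangle .$$

Let $B=\{\Omega_m(0)>\omega/2\}$. By (6), this event forces $\Omega_0(0)>\omega^\theta/2$. So (B) and the Cauchy–Schwarz inequality show that $\langle D_\tau^q;B\rangle$ decays faster than any power of $\omega$.

Off $B$, the Lemma gives $\Omega_m\le\omega$ throughout $[0,\tau]$. By (6), at each time $t$ in this interval one of two things then happens:

- $\Omega_M(t)\le\omega$. In this case $D_M(t,\tau)\le5a_M^2$.
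- $A_n(t)$ holds for some $m\le n<M$. In this case $D_M(t,\tau)\le D_n(t,\tau)\le5a_n^2$.

*Case $q\ge1$.* Insert these alternatives into (20), written for the index $M$, and use stationarity:

$$\langle D_M(0,\tau)^q;B^c\rangle\le C\tau a_M^{2q-2}\langle\varepsilon;\Omega_M\le\omega\rangle+C\tau\sum_{m\le n<M}a_n^{2q-2}\langle\varepsilon;A_n\rangle .$$

The first term is at most $Ca_M^{2q}$, by (19). The $n$th term of the sum is $\lesssim\omega^{-\zeta}k_n^{-g}$, by (18) and (16).

*Case $q<1$.* Use the alternatives at $t=0$, followed by Hölder's inequality:

$$\langle D_M(0,\tau)^q;B^c\rangle\le Ca_M^{2q}+\sum_{m\le n<M}\langle D_\tau;A_n(0)\rangle^q\,P(A_n)^{1-q}.$$

The Lemma gives $\langle D_\tau;A_n(0)\rangle\le\tau\langle\varepsilon;\Omega_n\le2\omega\rangle$. Since $p<3$, estimate (18) applies to the right side. Using (17) as well, the $n$th term is

$$\lesssim(a_n^2k_n^{-g}/x_n)^q\,x_n^{q-1}=\omega^{-\zeta}k_n^{-qg}.$$

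In both cases the sum has $O(\ln\omega)$ terms, and each has $\omega^{1-\theta}/\lambda<k_n<\omega^L$. Therefore $\zeta+\Delta\ge\zeta+(1-\theta)\min(1,q)\,g$. Letting $\theta\to0$ proves the claim. In particular $\Delta\ge0$.

## 4.3 From the dissipation to the flux

Now take $n$ large and drop it from $k_n$, $a_n$ and $x_n$. Let $\omega$ run through $1,\lambda,\dots,\lambda^{2n}$. The corresponding events $A_n$ cover $\{v_n\le k\}$. The remaining event contributes at most $k^{-r}F_n(p+r)\le C_rk^{-r}$ to $F_n(p)$, for every $r>0$.

Put $G=\langle\varepsilon;A_n\rangle/(\omega a^2)$. The last expression in (10) gives

$$k^\zeta F_n(p)\le C\sum_\omega xG+C_rk^{\zeta-r}. \tag{21}$$

There are only $2n+1$ terms, so it is enough to bound $xG$ uniformly in $\omega$. By (19) and the definition of $G$,

$$G\le K,\qquad G\le\langle\varepsilon\rangle/(ka^3). \tag{22}$$

*Case $q\ge1$, $x\ge1$.* If $A_n(t)$ holds at some $t\in[0,\tau]$, then $\Omega_n(0)>\omega/2\lambda$. Otherwise the Lemma would keep $\Omega_n\le\omega/\lambda$ for a time $2\lambda\tau$. Hence

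$$\tau\langle\varepsilon;A_n\rangle\le\langle D_\tau;\Omega_n(0)>\omega/2\lambda\rangle\le\langle D_\tau^q\rangle^{1/q}P(\Omega_n>\omega/2\lambda)^{1-1/q}\lesssim\omega^{-(\zeta+\Delta)/q}\,x^{1/q-1}.$$

The left side equals $a^2G/2K$, and $a^2\omega^{\zeta/q}=x^{1/q}$. So $xG\lesssim\omega^{-\Delta/q}$. By (16), $x\ge1$ means $\omega\ge k^{2q/p}$. Thus $xG\lesssim k^{-2\Delta/p}$.

*Case $q\ge1$, $x<1$.* Put $\alpha=\zeta/p$, so that $a<k^{-\alpha}$, and put $s=\min(1,p/3)$. The two bounds (22) imply $G\le C(ka^3)^{-s}$. Therefore

$$xG\le Ck^{p\alpha-s}a^{p-3s}\le Ck^{-s(1-3\alpha)} .$$

Since $\mu_q\le0$, we have $\Delta\le q-\zeta=\frac p2(1-3\alpha)$. So $xG\le Ck^{-2\Delta/\max(p,3)}$.

These two cases and (21) give $g\ge2\Delta/\max(p,3)$, which completes (14).

*Case $q<1$.* In (20), keep only the times at which $A_n(t)$ holds. At those times $D_n(t,\tau)\le5a^2$, and the power $q-1$ is negative. Hence

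$$\langle D_\tau^q\rangle\ge q\tau(5a^2)^{q-1}\langle\varepsilon;A_n\rangle=c\,a^{2q}G .$$

By (16), $xG\lesssim\omega^{-\Delta}$. By (22), also $xG\le K\omega^pk^{-2q}$. Take the geometric mean of these two bounds with weights $p/(p+\Delta)$ and $\Delta/(p+\Delta)$. The frequency cancels, leaving

$$xG\lesssim k^{-2q\Delta/(p+\Delta)} .$$

Inserted in (21), this completes (15) and the proof of the Theorem. ∎

## 4.4 Consequences

**The dimension of the dissipation.** *Suppose $\zeta_3=1$ and $\zeta_p$ has a derivative $h$ at $p=3$. Then $\mu_q$ is differentiable at $q=1$, and*

$$1+\mu'_1=d,\qquad d=\frac{2h}{1-h}. \tag{23}$$

*Moreover, for all $q>0$,*

$$\mu_q^{\rm MF}\le\mu_q\le-(q-1)\frac{1-3h}{1-h}. \tag{24}$$

No condition on $g$ is needed here. Concavity gives $0\le h\le1/3$. By (2), $\mu_q^{\rm MF}$ vanishes at $q=1$ and has slope $d-1$ there. The function $\mu_q$ lies above it and touches it at $q=1$. So the right derivative of $\mu_q$ is at least $d-1$, and the left derivative is at most $d-1$. Concavity forces both to equal $d-1$. It also puts $\mu_q$ below its tangent, which is (24).

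The number $d$ is the information dimension of the dissipation on the time axis. Indeed, for $\eta>0$ and small $\theta>0$,

$$\tau^{-1}\langle D_\tau;D_\tau\notin[\tau^{d+\eta},\tau^{d-\eta}]\rangle\le\tau^{-1-\theta(d-\eta)}\langle D_\tau^{1+\theta}\rangle+\tau^{-1+\theta(d+\eta)}\langle D_\tau^{1-\theta}\rangle .$$

By (23), both terms have the positive exponent $\theta\eta+o(\theta)$. So all but a vanishing fraction of the energy is dissipated in windows with $D_\tau=\tau^{d+o(1)}$. This last step is standard for fractal measures [13].

As an illustration, take the She–Leveque exponents [14] used by KLWB. They give $h=\frac19+\frac49\ln\frac32\approx0.291$, hence $d\approx0.82$ and $-0.29\le\mu_2\le-0.18$ to two decimals.

**Failure of the classical rule.** *If in addition $0<h<1/3$, then (1) is false for every $q\in(0,1)$, and for all $q>1$ close enough to $1$.*

By concavity, $\zeta_p$ is strictly increasing on $(0,3]$, and $\zeta_{3q}>q$ for $q<1$. Then $3q-\zeta_{3q}<2q$, so the solution $p$ in (2) exceeds $3q$. Hence $q+\mu_q\ge\zeta_p>\zeta_{3q}$. At $q=1$, rule (1) has slope $3h-1$, which differs from the true slope $(3h-1)/(1-h)$.

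**Flux exponents.** KLWB measured $\zeta_p$ through $\langle|J_n/k_n|^{p/3}\rangle$. *If $p\ge3$ and (2) holds at the corresponding $q$, this quantity does have the exponent $\zeta_p$.*

By (A), its exponent is at least $\zeta_p$. Suppose it were $O(k_n^{-z})$ with $\zeta_p<z<p$. Minkowski's inequality would give the same bound for $\langle|\Pi_n/k_n|^{p/3}\rangle$. Hölder's inequality in (10) would then give $\zeta_p^*\ge\frac3pz+(1-\frac3p)\zeta_p>\zeta_p$, which contradicts the Theorem.

**Short-ranged multipliers.** *Suppose $\zeta_3=1$. Suppose also that, on an open interval containing $3$, $k_n^{\zeta_p}F_n(p)$ converges to a real analytic function $b(p)$, which is allowed to vanish. Then (2) holds at every $q>0$ whose $p$ lies in that interval.*

Energy balance gives $b(3)=\langle\varepsilon\rangle>0$, so the zeros of $b$ are isolated. Away from them $\zeta_p^*=\zeta_p$. Both functions are continuous, so they agree on the whole interval.

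This is how the picture of weakly correlated multipliers [2, 6, 15] leads to (2). For a precise version, write $F_n(p)=\langle\chi_nv_n^p\rangle$ with $\chi_n=\Pi_n/(k_nv_n^3)$. Assume that the variables $v_n,\chi_n$ converge jointly in law as $\nu\to0$. Assume that in the limit $v_0=v(X_0)$, $v_n/v_{n-1}=\rho(X_n)$ and $\chi_n=\chi(X_n)$. Here $X_n$ is a Markov chain whose transition density $\pi(x,y)$ lies between two positive constants.

Then $S_n$ and $F_n$ are both generated by the $n$th power of the kernel $\pi(x,y)\rho(y)^p$. This kernel also lies between two positive constants, since $1/\lambda\le\rho\le1$. Such a kernel has a simple positive leading eigenvalue with a spectral gap, and its spectral projection is analytic in $p$ [16]. The eigenvalue is $\lambda^{-\zeta_p}$, so the analytic limit $b(p)$ exists for all $p>0$. Under this hypothesis and $\zeta_3=1$, formula (2) therefore holds at every order.

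# 5 Is the connection universal?

In all the examples below we take $\nu=1/N$. The symbol $\asymp$ denotes two-sided bounds that are uniform in $n$ and $N$.

## 5.1 Static solutions of the GOY model

We first show that (2) does not follow from the GOY equations and stationarity alone. Take $0<\delta<1$, a force $f_1=ik_1$ on the first shell only, and damping on the last two shells only. With $U_n=iy_n$ and $y_n$ real, (3) becomes

$$\dot y_n=-k_ny_{n+1}y_{n+2}+\delta k_{n-1}y_{n-1}y_{n+1}+(1-\delta)k_{n-2}y_{n-1}y_{n-2}-d_ny_n+k_11_{n=1}.$$

There is a static solution of the Kolmogorov type described in [2]. For $1\le n\le N-2$ put

$$T_n=k_1\frac{1-(\delta-1)^n}{2-\delta},$$

and define $y_1=y_2=y_3=1$ and $y_{n+3}=y_nT_{n+1}/(\lambda T_n)$. Then $T_n=k_ny_ny_{n+1}y_{n+2}$, and the first $N-2$ equations hold. The last two hold if we choose the positive damping rates

$$d_{N-1}=\frac{\delta T_{N-2}+(1-\delta)T_{N-3}}{y_{N-1}^2},\qquad d_N=\frac{(1-\delta)T_{N-2}}{y_N^2}.$$

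Since $T_{n+1}/T_n\to1$ geometrically, $y_n\asymp k_n^{-1/3}$. The dissipation is $\varepsilon=k_1$.

The same equations have static solutions with no dissipation. For $8\le j\le N-2$ take

$$y_2=y_3=1,\qquad y_5=-\frac{1-\delta}{\delta\lambda},\qquad y_j=k_j^{-1/6},$$

with all other entries zero. The only nonzero products in the equations are $y_2y_3$ and $y_3y_5$. The first balances the force in the first equation, and the two cancel in the fourth.

Give the Kolmogorov state probability $1/2$, and share the rest among the other states in proportion to $1/k_j$. This invariant measure satisfies (A)–(C). By (12), $\zeta_p=\min(p/3,1+p/6)$. The dissipation is constant in time, so $\mu_q=0$. But (2) predicts $\frac35(2-q)$ for $q>2$.

## 5.2 Periodic cascades

The measure just constructed is not ergodic. We now give two ergodic cascades with the same anomalous $\zeta_p$ and different $\mu_q$. They obey (4) and (A)–(C) with prescribed fluxes. They are not solutions of (3).

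Choose $\ell\ge2$ positive weights $m_i$ with $\sum m_i=1$ and $\sum m_i^{-1/2}<\lambda$. Put $t_n(E)=1/(k_n\sqrt E)$. Suppose shell $n$ holds the energy $E$ and all higher shells are empty. We *discharge* it as follows.

- If $n=N$, dissipate $E$ at a constant rate during a time $t_N(E)$.
- If $n<N$, take $i=1,\dots,\ell$ in turn. Move the energy $m_iE$ to shell $n+1$ at a constant rate during a time $t_n(E)$, and then discharge shell $n+1$.

During a move, the flux is $m_ik_nE^{3/2}$ and the two shells together hold at least $m_iE$. So the flux obeys (A). A discharge lasts $c_nt_n(E)$, where $c_N=1$ and $c_n=\ell+c_{n+1}\lambda^{-1}\sum m_i^{-1/2}$. Hence $c_n\asymp1$.

One period consists of filling the first shell, with $|U_1|=\sqrt2\,t$ for $0\le t\le1$, and then discharging it. A uniformly random time origin makes this an ergodic cascade satisfying (A)–(C).

In each period, shell $n$ is discharged once for each product $E=m_{i_1}\cdots m_{i_{n-1}}$. On that occasion it holds at most $E$ and is nonempty for a time $\asymp t_n(E)$. It holds a fixed fraction of $E$ for a comparable time. Summing $E^{p/2}t_n(E)$ over the products gives

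$$\langle|U_n|^p\rangle_\nu\asymp k_n^{-z_p},\qquad z_p=1-\log_\lambda\sum_im_i^{(p-1)/2}>0. \tag{25}$$

So $\zeta_p=\min(p,z_p)$.

Now look at the stage in which the first packet $m_1E$ is being discharged from shell $n+1$. Shell $n$ holds $(1-m_1)E$, and the higher shells hold at most $m_1E$ in total. A shell $j<n$ holds at most $E(\min m_i)^{j-n}$. Since $\lambda^2\min m_i>1$, it follows that $v_n^2\asymp E$. The energy $m_1E$ is dissipated during this stage, so

$$F_n(p)\ge ck_n^{-1}\sum E^{(p-1)/2}\asymp k_n^{-z_p}.$$

Hence $g=0$ whenever $z_p<p$. By the Theorem, (2) holds for all $q>0$.

Take $\lambda=16$ and the two sets of weights

$$m=(\tfrac12,\tfrac18,\tfrac18,\tfrac18,\tfrac18),\qquad \tilde m=(\tfrac14,\tfrac14,\tfrac14,\tfrac14).$$

Both are admissible, since $9\sqrt2<16$ and $8<16$. The function $z_p$ for $m$ is strictly concave. The function for $\tilde m$ is $\tilde z_p=(p+1)/4$, which is the tangent to $z_p$ at $p=3$. By (2), the $\tilde m$ cascade has $\mu_q=(1-q)/3$. The $m$ cascade has $\mu_q<(1-q)/3$ for every $q\ne1$.

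Now modify the $\tilde m$ cascade. Between filling and discharging, insert a lossless run of the procedure with weights $m$. In this run, shell $N$ keeps its energy for the time $t_N(E)$ instead of dissipating it. Each packet is moved back, at the rate at which it came, when its turn is over.

The counting behind (25) is unchanged, so $\langle|U_n|^p\rangle_\nu\asymp k_n^{-z_p}+k_n^{-\tilde z_p}\asymp k_n^{-z_p}$. The signal $\varepsilon(t)$ changes only in the pause between periods, whose length stays between $1$ and a constant. So $\mu_q=(1-q)/3$ still holds.

*This cascade and the $m$ cascade have the same $\zeta_p$ for every $p>0$, and different $\mu_q$ for every $q\ne1$.*

## 5.3 Sharpness of the bounds

Within the class (A)–(C), both constants in (14) are optimal for every $p\ge3$. Fix $0<h<1/p$.

For the upper bound, take the static cascade $|U_n|=k_n^{-h}$ with $I_1=J_1=\dots=J_{N-1}=Q_N=1$. It has $\zeta_p=ph$, $\zeta_p^*=1+(p-3)h$ and $\mu_q=0$. So $g=1-3h$ and $\Delta=pg/2$.

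For the lower bound, run the periodic procedure with the single weight $m_1=1$, and add the constant $k_n^{-2h}$ to the energy of each shell. Then $\langle|U_n|^p\rangle_\nu\asymp k_n^{-ph}+k_n^{-1}$, so $\zeta_p=ph$. In each period a unit of energy is dissipated in the vanishing time $1/k_N$, so $q+\mu_q=1$. At least half of it is dissipated while $v_n\asymp1$, so $\zeta_p^*=1$. Thus $\Delta=g=1-ph$.

# 6 Conclusions

As an inequality, the formula of KLWB is universal. It follows at every positive order from energy balance and the locality of the flux. When $\zeta_3=1$ and $\zeta_3'$ exists, its prediction $2h/(1-h)$ for the dimension of the dissipation is universal as well, and this excludes the classical rule (1) for $0<h<1/3$. As an equality at all orders it is not universal. It holds exactly when the signed and absolute structure functions share their exponents, and (14) and (15) bound its error when they do not.

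We have not proved that the chaotic attractor at the standard GOY parameters satisfies (B) and (C), or that its gap $g$ vanishes. Published Sabra data suggest that the gap is zero or small. For a signed structure function similar to ours, though not identical, ref. [12] reports the exponents $1.479\pm0.006$ and $1.901\pm0.010$ at $p=5$ and $p=7$. The absolute moments give $1.488\pm0.013$ and $1.910\pm0.020$. By (14), an equal-time measurement of $F_n$ and $S_n$ would confine $\mu_q$ to a known interval, without any measurement of time correlations.
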